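\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bfg}{\boldsymbol{g}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\body}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\title[Sharp sparse estimates for vector-valued maximal functions]{Sharp sparse
estimates for products of vector-valued maximal functions, and extensions of
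sparse bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all exponents for which the integral of a product of multisublinear
Fefferman--Stein maximal functions admits a sparse bound. In particular, the
$\eps$-loss in an estimate of Culiuc, Di Plinio and Ou can be removed below an
explicit threshold, becomes exactly one logarithm at the threshold, and is
insufficient above it. We also show that sparse bounds for multilinear forms
can be interpolated, and that they improve to vector-valued convex body bounds.
As applications, we determine when sparse bounds of linear operators, with both
exponents larger than one, pass to the $\ell^r$-valued extension, and we prove
vector-valued matrix weighted inequalities for the bilinear Hilbert transform.
\end{abstract}
\maketitle

\section{Main results}

Fix $m\geq2$, $\vec p\in[1,\infty)^m$ and $\vec r\in[1,\infty]^m$. Cubes of
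$\R^d$ are half-open with sides parallel to the axes, and $|x|$ is the maximum
norm of $x\in\R^d$. We write
\[
\avg{f}_{p,Q}=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{\frac1p},\qquad
\M_{\vec p}(f^1,\dots,f^m)=\sup_Q\prod_{j=1}^m\avg{f^j}_{p_j,Q}\one_Q ,
\]
and $\M_pf$ when there is only one function. For bounded, compactly supported
functions $\bff^j=(f^j_1,\dots,f^j_N)\in L^\infty_0(\R^d;\CC^N)$ and
$0<\rho\leq\infty$, put
\[
\M_{\vec p,\rho}(\bff^1,\dots,\bff^m)
=\big\|\big(\M_{\vec p}(f^1_k,\dots,f^m_k)\big)_{k=1}^N\big\|_{\ell^\rho}.
\]
No constant below depends on $N$. Given a partition $\{I_1,\dots,I_s\}$ of
$\{1,\dots,m\}$, our object of study is the form
\begin{equation}\label{form}
\PP(\bff^1,\dots,\bff^m)=\int_{\R^d}\prod_{i=1}^s
\M_{\vec p_i,\rho_i}(\bff^{(i)})\dd x,\qquad
\frac1{\rho_i}=\sum_{j\in I_i}\frac1{r_j},
\end{equation}
where $\vec p_i=(p_j)_{j\in I_i}$ and $\bff^{(i)}=(\bff^j)_{j\in I_i}$.

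This form was introduced by Culiuc, Di Plinio and Ou \cite{CDO}. Assuming
$p_j<r_j$, their main theorem bounds it by a sparse form with exponents $p_j$
when $s=1$, and asserts a bound with exponents $p_j+\eps$, for every $\eps>0$,
when $s>1$. From the case $s=1$ they deduce that scalar sparse bounds extend to
$\ell^r$-valued functions. Our main result, Theorem \ref{main} below, is a
necessary and sufficient condition for a sparse bound on \eqref{form}, for every
partition and with all endpoints included. It sharpens the estimate of
\cite{CDO} for $s>1$ where that estimate is true, and corrects it where it is
not. Theorems \ref{ext} and \ref{range} strengthen the extension principle.

We first fix the terminology. A collection $\mathcal Q$ of cubes is
\emph{sparse} if there are pairwise disjoint measurable sets $E_Q\subset Q$ with
$|E_Q|\geq\eta|Q|$, where $\eta=2^{-1}3^{-d}$. For $\vec q\in[1,\infty)^m$ let
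\[
\Sp_{\vec q}(F_1,\dots,F_m)=\sup_{\mathcal Q\text{ sparse}}\
\sum_{Q\in\mathcal Q}|Q|\prod_{j=1}^m\avg{F_j}_{q_j,Q},\qquad
\sigma(\vec q)=\sum_{j=1}^m\frac1{q_j}.
\]
Since the sets $E_Q$ are disjoint,
\begin{equation}\label{SM}
\Sp_{\vec q}(F_1,\dots,F_m)\lesssim\int_{\R^d}\M_{\vec q}(F_1,\dots,F_m).
\end{equation}
The reverse inequality holds even with $\eta=\frac12$ \cite[Remark 1.5]{CDO}, so
our choice of $\eta$ only affects constants. If $\sigma(\vec q)\leq1$, large
cubes make $\Sp_{\vec q}$ infinite unless some $F_j$ vanishes, and sparse bounds
carry no information. If $\sigma(\vec q)>1$ and all $F_j$ vanish outside a cube
$Q$ with center $c_Q$, then
\begin{equation}\label{tail}
\Sp_{\vec q}(F_1,\dots,F_m)\lesssim\int_{2Q}\M_{\vec q}(F_1,\dots,F_m),
\end{equation}
because outside $2Q$ the maximal function is
$\lesssim(\ell(Q)/|x-c_Q|)^{d\sigma(\vec q)}\prod_j\avg{F_j}_{q_j,Q}$.

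Let $\vec X=(X_1,\dots,X_m)$ be finite dimensional complex normed spaces.
Implicit constants never depend on these spaces. Let $\Lambda$ be an $m$-linear
form on $\prod_jL^\infty_0(\R^d;X_j)$. If $\sigma(\vec p)>1$, we denote by
$\|\Lambda\|_{\vec p,\vec X}$ the best constant in
\[
|\Lambda(f^1,\dots,f^m)|\leq
C\,\Sp_{\vec p}\big(\|f^1\|_{X_1},\dots,\|f^m\|_{X_m}\big),
\]
and we omit $\vec X$ in the scalar case. If $\sigma(\vec p)=1$, the same symbol
stands for the norm of $\Lambda$ on $\prod_jL^{p_j}(\R^d;X_j)$. The extension
principle \cite[Theorem 1]{CDO} says that
\begin{equation}\label{CDOext}
\Lambda=\sum_{k=1}^N\Lambda_k(f^1_k,\dots,f^m_k)\quad\Longrightarrow\quad
\|\Lambda\|_{\vec p,(\ell^{r_1},\dots,\ell^{r_m})}\lesssim
\sup_k\|\Lambda_k\|_{\vec p},
\end{equation}
provided that $r_j>p_j$ for all $j$ and $\sum_j1/r_j=1$.

The \emph{convex body average} of
$f=(f_1,\dots,f_n)\in L^\infty_0(\R^d;X)^n$, see \cite{NPTV,Hyt}, is
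\[
\body{f}_{p,Q}=\big\{a\in\CC^n:\ |\xi\cdot a|\leq
\avg{\|\xi\cdot f\|_X}_{p,Q}\text{ for all }\xi\in\CC^n\big\},
\]
where the dot product is bilinear. If $\tau$ is an $m$-linear form on
$\CC^{n_1}\times\dots\times\CC^{n_m}$ and
$f^j\in L^\infty_0(\R^d;X_j)^{n_j}$, we set
\[
\Lambda^\tau(f^1,\dots,f^m)=\sum_{\nu_1,\dots,\nu_m}
\tau(e_{\nu_1},\dots,e_{\nu_m})\,\Lambda(f^1_{\nu_1},\dots,f^m_{\nu_m}).
\]

\begin{theorem}\label{ext}
\emph{1.} Let $\sigma(\vec p)>1$ and $f^j\in L^\infty_0(\R^d;X_j)^{n_j}$. There
is a sparse collection $\mathcal Q$ such that, for all $\tau$ and all $m$-linear
$\Lambda$ with $\|\Lambda\|_{\vec p,\vec X}<\infty$,
\[
|\Lambda^\tau(f^1,\dots,f^m)|\lesssim\|\Lambda\|_{\vec p,\vec X}
\sum_{Q\in\mathcal Q}|Q|\,
\sup\big\{|\tau(a_1,\dots,a_m)|:\ a_j\in\body{f^j}_{p_j,Q}\big\}.
\]
The constant depends only on $d$, $\vec p$ and $n_1,\dots,n_m$.

\smallskip\noindent
\emph{2.} Let $\vec p^{\,0},\vec p^{\,1}\in[1,\infty)^m$ satisfy
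$\sigma(\vec p^{\,0})>1$ and $\sigma(\vec p^{\,1})\geq1$. For each $j$ let
$X_j^0,X_j^1$ be one vector space equipped with two norms. For $0<\theta<1$ put
$1/p_j=(1-\theta)/p_j^0+\theta/p_j^1$, and let $X_j=[X_j^0,X_j^1]_\theta$ be the
complex interpolation space. Then every $m$-linear $\Lambda$ satisfies
\[
\|\Lambda\|_{\vec p,\vec X}\lesssim
\|\Lambda\|_{\vec p^{\,0},\vec X^0}^{1-\theta}\,
\|\Lambda\|_{\vec p^{\,1},\vec X^1}^{\theta},
\]
with a constant depending only on $d,\theta,\vec p^{\,0},\vec p^{\,1}$.
\end{theorem}

\begin{remark}
Lorist and Nieraeth \cite{LN} extended \eqref{CDOext} to tuples of function
spaces satisfying a multilinear UMD condition. Laukkarinen and Lorist \cite{LL}
recently proved part 1 for scalar-valued bilinear forms, as conjectured in
\cite{NPTV}. Our proof of both parts builds on their randomization idea. For
multilinear forms, part 1 upgrades the vector-valued sparse bounds of
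\cite{CDO,LN} to convex body bounds. Unlike those results, it does not cover
forms that are merely multisublinear.

The problem of interpolating sparse bounds is raised by Lacey, Mena and Reguera
\cite[Section 3]{LMR}. The obstacle is that the sparse collection depends
nonlinearly on the functions, and they treat forms over a fixed collection of
cubes. Part 2 has no such restriction, and one of its two hypotheses may be a
plain Lebesgue space bound.
\end{remark}

If all the forms $\Lambda_k$ in \eqref{CDOext} coincide, the assumption
$r_j>p_j$ can be relaxed. For a scalar bilinear form write
$\Lambda^N(\bff,\bfg)=\sum_{k=1}^N\Lambda(f_k,g_k)$.

\begin{theorem}\label{range}
Let $\vec p=(p_1,p_2)\in(1,\infty)^2$ with $\sigma(\vec p)>1$, and let
$1\leq r\leq\infty$. The inequality
\begin{equation}\label{MZ}
\|\Lambda^N\|_{\vec p,(\ell^r,\ell^{r'})}\lesssim\|\Lambda\|_{\vec p}
\end{equation}
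holds for all bilinear forms $\Lambda$ and all $N$ if and only if
\begin{equation}\label{MZrange}
r=2\qquad\text{or}\qquad\min\{p_1,2\}<r<\max\{p_2',2\}.
\end{equation}
\end{theorem}

\begin{remark}
The range given by \cite{CDO,LN} is $p_1<r<p_2'$. Our proof shows that
\eqref{MZrange} is also sufficient when $p_1=1$ or $p_2=1$, but we do not claim
necessity there.

The method also reaches spaces that are not lattices. Suppose that
$\|\Lambda\|_{\vec p}<\infty$ and that the entrywise extension of $\Lambda$ to
matrices is bounded on $L^t(S^u)\times L^{t'}(S^{u'})$, where $S^u$ is a
Schatten class and $1<t<\infty$. As $S^2$ is a Hilbert space, Theorems
\ref{range} and \ref{ext} give an $(S^r,S^{r'})$-valued sparse bound with
exponents $\vec q$, where $0<\theta<1$ and
$(\frac1r,\frac1{q_1},\frac1{q_2})=
(1-\theta)(\frac12,\frac1{p_1},\frac1{p_2})+\theta(\frac1u,\frac1t,\frac1{t'})$.
\end{remark}

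We come to the main theorem. The quantities that govern \eqref{form} are
obtained by leaving out one block of the partition:
\[
\gamma_i(\vec q)=\sum_{j\notin I_i}\frac1{q_j},\qquad i=1,\dots,s.
\]
We denote by $\|\cdot\|_{L\log^\alpha L,Q}$ the Luxemburg norm associated with
$t\log^\alpha(e+t)$ and the normalized Lebesgue measure of $Q$.

\begin{theorem}\label{main}
Let $\vec p\in[1,\infty)^m$ and $\vec r\in[1,\infty]^m$, let $\PP$ be as in
\eqref{form}, and write $F_j=\|\bff^j\|_{\ell^{r_j}}$.

\smallskip\noindent
\emph{1.} Let $\vec q\in[1,\infty)^m$ with $\sigma(\vec q)>1$. The estimate
\begin{equation}\label{maineq}
\PP(\bff^1,\dots,\bff^m)\lesssim\Sp_{\vec q}(F_1,\dots,F_m)
\end{equation}
holds for all $N$ and all $\bff^j\in L^\infty_0(\R^d;\CC^N)$ if and only if
$p_j<r_j$ and $p_j\leq q_j$ for every $j$, and every $i\in\{1,\dots,s\}$
satisfies one of the conditions
\begin{itemize}
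\item[(a)] $\gamma_i(\vec q)<1$;
\item[(b)] $\gamma_i(\vec q)=1$, $\rho_i\geq1$, and $p_j<q_j$ for all
$j\notin I_i$.
\end{itemize}

\smallskip\noindent
\emph{2.} Suppose that $p_j<r_j$ for every $j$ and
$\max_i\gamma_i(\vec p)=1$. For $\alpha\geq0$, the estimate
\begin{equation}\label{logeq}
\PP(\bff^1,\dots,\bff^m)\lesssim\sup_{\mathcal Q\ \mathrm{sparse}}\
\sum_{Q\in\mathcal Q}|Q|\prod_{j=1}^m
\big\|F_j^{p_j}\big\|_{L\log^\alpha L,Q}^{1/p_j}
\end{equation}
holds for all $N$ and all $\bff^j\in L^\infty_0(\R^d;\CC^N)$ if and only if
$\alpha\geq1$.
\end{theorem}

\begin{remark}
Assume $p_j<r_j$ for all $j$ and let $\gamma=\max_i\gamma_i(\vec p)$. The bound
with $q_j=p_j+\eps$ stated in \cite[Theorem 2 and Remark 1.2]{CDO} compares with
Theorem \ref{main} as follows.
\begin{itemize}
\item If $\gamma<1$, it holds with $\eps=0$. For $s=1$ we have $\gamma=0$, and
this is part 2 of \cite[Theorem 2]{CDO}. For $m=s=2$ it covers all $p_1,p_2>1$.
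\item If $\gamma=1$, it fails for $\eps=0$, and the power loss can be replaced
by exactly one logarithm.
\item If $\gamma>1$, it fails for all small $\eps>0$.
\end{itemize}
For an instance of the last case take $d=N=1$, $m=s=3$, $p_j=1$,
$f^1=f^2=\one_{[0,\delta)}$ and $f^3=\one_{[2,3)}$. Then $\PP\gtrsim\delta$,
while the sparse form is $O(\delta^{2/(1+\eps)})$, so $\eps\geq1$ is necessary.
The gap in \cite{CDO} is at (2.10) there, where $L^1$ bounds are applied to a
product that may have several unbounded factors. The case $s=1$ and its
consequence \eqref{CDOext} are not affected. The maximal function estimates of
\cite{HL,LN} concern a single lattice maximal operator, and we know of no
earlier characterization for the products \eqref{form}.
\end{remark}

Theorem \ref{main} is proved in Section \ref{S2} and Theorem \ref{ext} in
Section \ref{S3}. Section \ref{S4} contains the weighted application.

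\subsection{The exact range of $\ell^r$-valued extension}\label{ssrange}
We deduce Theorem \ref{range} from the other two theorems. For sufficiency, let
$\|\Lambda\|_{\vec p}=1$. The case $r=2$ follows the classical argument of
Marcinkiewicz and Zygmund. For $\omega\in\{-1,1\}^N$ put
$f_\omega=\sum_k\omega_kf_k$ and $g_\omega=\sum_k\omega_kg_k$, and let $\EE$ be
the average over $\omega$. Fix a finite $u>\max\{2,p_1,p_2\}$. Then
\begin{align*}
|\Lambda^N(\bff,\bfg)|&=|\EE\Lambda(f_\omega,g_\omega)|
\lesssim\int\big(\EE\,\M_{\vec p}(f_\omega,g_\omega)^{u/2}\big)^{2/u}\\
&\lesssim\Sp_{\vec p}\big((\EE|f_\omega|^u)^{1/u},(\EE|g_\omega|^u)^{1/u}\big)
\lesssim\Sp_{\vec p}\big(\|\bff\|_{\ell^2},\|\bfg\|_{\ell^2}\big).
\end{align*}
Here we used \eqref{SM} with Jensen's inequality, then Theorem \ref{main} with
$s=1$ and $\vec r=(u,u)$, and then Khintchine's inequality. By \eqref{CDOext},
\eqref{MZ} also holds in the nonempty range $p_1<r<p_2'$. Part 2 of Theorem
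\ref{ext}, with $\vec p^{\,0}=\vec p^{\,1}=\vec p$, gives \eqref{MZ} on the
convex hull of $\{2\}\cup(p_1,p_2')$. This is the set \eqref{MZrange}.

For necessity we use a configuration which will reappear in Section \ref{S2}.
Split $J=[0,1)^d$ into $N=\delta^{-d}\geq2$ cubes $J_k$ of side $\delta$ and
center $x_k$, and put $w_{kn}=(1+|x_k-x_n|/\delta)^{-d}$. There is a cube
$R_{kn}\subset J$ of side $\delta+|x_k-x_n|$ which contains $J_k\cup J_n$ and is
a union of cubes $J_{n'}$. We have
\begin{equation}\label{grid}
\frac{|J_k|}{|R_{kn}|}=w_{kn},\qquad
w_{kn'}\geq w_{kn}\ \text{ if }J_{n'}\subset R_{kn},\qquad
\sum_kw_{kn}\sim\log N.
\end{equation}

Suppose that \eqref{MZrange} fails. Exchanging the two arguments if needed, we
may assume $r<2$ and $r\leq p_1$. Choose $p\in(1,2)$ with $r\leq p\leq p_1$. For
each $n$ let $\epsilon_{1n},\dots,\epsilon_{Nn}$ be functions which vanish off
$J_n$ and are independent uniform signs for the normalized measure of $J_n$.
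Define
\[
Tf=\sum_{k,n}w_{kn}^{1/p}\Big(\frac1{|J_k|}\int_{J_k}f\Big)\epsilon_{kn},
\qquad\Lambda(f,g)=\int Tf\cdot g.
\]
By Khintchine's inequality and \eqref{grid},
\[
\avg{Tf}_{p_2',J_n}\lesssim
\Big(\sum_k\avg{f\one_{J_k}}_{p,R_{kn}}^2\Big)^{1/2}
\leq\inf_{J_n}\M_{p,2}\big((f\one_{J_k})_k\big).
\]
H\"older's inequality on each $J_n$ now gives
\[
|\Lambda(f,g)|\lesssim\int\M_{p,2}\big((f\one_{J_k})_k\big)\,\M_{p_2}g
\lesssim\Sp_{(p_1,p_2)}(|f|,|g|).
\]
The last step is Theorem \ref{main} with $s=2$ and $\vec r=(2,\infty)$, where
(a) holds because $p_1,p_2>1$. The absence of an $\eps$-loss is essential here
when $r=p_1$. Thus $\|\Lambda\|_{\vec p}\lesssim1$ uniformly in $N$.

Now let $f_k=\one_{J_k}$. On $J_n$ we have $|Tf_k|=w_{kn}^{1/p}$. Since
$r\leq p$, it follows that $\|(Tf_k)_k\|_{\ell^r}\gtrsim(\log N)^{1/p}$ on $J$.
Choose $\bfg$ with $\|\bfg\|_{\ell^{r'}}=\one_J$ which norms this vector at each
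point of $J$. Then $\Lambda^N(\bff,\bfg)\gtrsim(\log N)^{1/p}$. On the other
hand $\|\bff\|_{\ell^r}=\one_J$, and $\Sp_{\vec p}(\one_J,\one_J)\lesssim1$ by
\eqref{tail}. Hence \eqref{MZ} fails. \qed

\section{Proof of Theorem \ref{main}}\label{S2}

We dominate all the factors in \eqref{form} pointwise, using one common family
of cubes, and expand the product. In each term the factor carrying the largest
cube is essentially constant on that cube, so only the other $s-1$ factors have
to be integrated. This explains the role of $\gamma_i$. The examples showing
necessity are given at the end of the section.

\subsection{Stopping trees and two lemmas}\label{sstree}
Fix a cube $Q_0$. The word \emph{dyadic} refers to a translated and dilated copy
of the standard grid to which $Q_0$ belongs. Suppose that to each dyadic
$Q\subset Q_0$ we assign a family $\mathcal L(Q)$ of pairwise disjoint dyadic
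subcubes of $Q$, of total measure at most $|Q|/2$. The associated
\emph{stopping tree} is
\[
\mathcal S=\bigcup_{n\geq0}\mathcal S_n,\qquad\mathcal S_0=\{Q_0\},\qquad
\mathcal S_{n+1}=\bigcup_{Q\in\mathcal S_n}\mathcal L(Q).
\]
The sets $E_Q=Q\setminus\bigcup\mathcal L(Q)$, $Q\in\mathcal S$, are disjoint
and $|E_Q|\geq|Q|/2$. Hence $\{3Q:Q\in\mathcal S\}$ is sparse. For
$Q\in\mathcal S$, the function $h_Q=\sum_{R\in\mathcal S,\,R\subset Q}\one_R$
satisfies $|\{h_Q>n\}|\leq2^{-n}|Q|$. Therefore
\begin{equation}\label{height}
\avg{h_Q}_{t,Q}\lesssim_t1,\qquad0<t<\infty.
\end{equation}
We use the convention $h_Q^0=\one_Q$.

Put $\kappa_i=0$ if $\rho_i\geq1$ and $\kappa_i=1/\rho_i$ if $\rho_i<1$. Define
\[
\A_i^Q=\one_Q\Big\|\Big(\sup_{\ell(R)\leq\ell(Q)}
\prod_{j\in I_i}\avg{f^j_k}_{p_j,R}\one_R\Big)_k\Big\|_{\ell^{\rho_i}},\qquad
\lambda_i(Q)=\prod_{j\in I_i}\avg{F_j}_{p_j,3Q},
\]
where the cubes $R$ need not be dyadic. The first lemma is a variant of the
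pointwise bounds of \cite{HL,LN}.

\begin{lemma}\label{pointwise}
Suppose that $p_j<r_j$ for all $j$. There is a stopping tree $\mathcal S$ such
that, almost everywhere,
\[
\A_i^{Q_0}\lesssim\sum_{Q\in\mathcal S}\lambda_i(Q)\,h_Q^{\kappa_i},
\qquad i=1,\dots,s.
\]
\end{lemma}

\begin{proof}
The Fefferman--Stein inequality \cite[Ch.\ II.1]{Stein} states that $\M_{1,u}$
maps $L^1(\ell^u)$ into $L^{1,\infty}$ for $1<u\leq\infty$. Apply it to
$(|f^j_k|^{p_j}\one_{3Q})_k$ with $u=r_j/p_j$. If $C$ is large, the set
\[
\Omega=\bigcup_{j=1}^m\big\{x\in Q:\
\M_{p_j,r_j}(\bff^j\one_{3Q})(x)>C\avg{F_j}_{p_j,3Q}\big\}
\]
has measure at most $2^{-d-2}|Q|$. By H\"older's inequality,
\begin{equation}\label{good}
\M_{\vec p_i,\rho_i}(\bff^{(i)}\one_{3Q})\lesssim\lambda_i(Q)
\qquad\text{on }Q\setminus\Omega.
\end{equation}
Let $\mathcal L(Q)$ consist of the maximal dyadic $L\subset Q$ with
$|L\cap\Omega|>2^{-d-1}|L|$. These cubes cover almost all of $\Omega$, have
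total measure at most $|Q|/2$, and satisfy $|L\cap\Omega|\leq|L|/2$.

Every cube $R$ contributing to $\A_i^Q$ lies in $3Q$, so
$\A_i^Q\lesssim\lambda_i(Q)$ on $Q\setminus\Omega$. Given $L\in\mathcal L(Q)$,
pick $x_L\in L\setminus\Omega$. If $R$ meets $L$ and
$\ell(L)<\ell(R)\leq\ell(Q)$, then $x_L\in3R$ and
$\avg{f^j_k}_{p_j,R}\leq3^d\avg{f^j_k\one_{3Q}}_{p_j,3R}$. By \eqref{good} at
$x_L$, these cubes contribute $\lesssim\lambda_i(Q)$ to $\A_i^Q$ on $L$. Let
$\varrho=\min\{1,\rho_i\}$. Since $\|\cdot\|_{\ell^{\rho_i}}^\varrho$ is
subadditive,
\[
(\A_i^Q)^\varrho\leq C'\lambda_i(Q)^\varrho\one_Q
+\sum_{L\in\mathcal L(Q)}(\A_i^L)^\varrho\qquad\text{a.e.}
\]
Almost every point lies in finitely many cubes of the resulting tree. Iteration
therefore gives
$(\A_i^{Q_0})^\varrho\leq C'\sum_{Q\in\mathcal S}\lambda_i(Q)^\varrho\one_Q$,
which is the claim if $\varrho=1$.

If $\varrho<1$, note that $h_Q(x)$ takes distinct positive integer values as $Q$
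runs over the cubes of $\mathcal S$ containing $x$. The claim then follows from
H\"older's inequality in the form
\[
\sum_{n\geq1}c_n^\varrho\leq\Big(\sum_{n\geq1}c_nn^{1/\varrho}\Big)^\varrho
\Big(\sum_{n\geq1}n^{-1/(1-\varrho)}\Big)^{1-\varrho}.\qedhere
\]
\end{proof}

\begin{lemma}\label{carleson}
Let $\mathcal S$ be a stopping tree, $\kappa\geq0$, $0<t<\infty$ and
$c_R\geq0$. Then
\[
\Big\|\sum_{R\in\mathcal S}c_Rh_R^\kappa\Big\|_t\lesssim_{d,\kappa,t}
\Big\|\sum_{R\in\mathcal S}c_R\one_{E_R}\Big\|_t .
\]
\end{lemma}

\begin{proof}
If $t\leq1$, the $t$-th power of the left side is at most
$\sum c_R^t\int h_R^{\kappa t}\lesssim\sum c_R^t|E_R|$, by \eqref{height}. If
$t>1$, fix $1<u<t'$. For $g\geq0$, H\"older's inequality and \eqref{height} give
\[
\sum_Rc_R\int h_R^\kappa g\lesssim\sum_Rc_R|E_R|\avg{g}_{u,R}
\leq\int\Big(\sum_Rc_R\one_{E_R}\Big)\M_ug .
\]
We conclude by duality, as $\M_u$ is bounded on $L^{t'}$.
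\end{proof}

\subsection{Sufficiency}
Let $\mathcal S$ be given by Lemma \ref{pointwise}, and for $Q\in\mathcal S$ put
\[
H_l^Q=\sum_{R\in\mathcal S,\,R\subset Q}\lambda_l(R)\,h_R^{\kappa_l}.
\]
Expand $\prod_lH_l^{Q_0}$ as a sum over $(R_1,\dots,R_s)\in\mathcal S^s$. In a
nonzero term the cubes have a common point, so one of them contains all the
others. Hence
\begin{equation}\label{expand}
\int\prod_{i=1}^s\A_i^{Q_0}\lesssim\sum_{i=1}^s\sum_{Q\in\mathcal S}
\lambda_i(Q)\int_Qh_Q^{\kappa_i}\prod_{l\neq i}H_l^Q .
\end{equation}

Fix $i$. Let $u_j\in(0,\infty)$, $j\notin I_i$, be exponents such that
\begin{equation}\label{ucond}
\sum_{j\notin I_i}\frac1{u_j}\leq1,\qquad
\text{with strict inequality if }\rho_i<1.
\end{equation}
For $l\neq i$ set $1/t_l=\sum_{j\in I_l}1/u_j$. If $R\subset Q$, then
$\lambda_l(R)\leq\prod_{j\in I_l}\M_{p_j}(F_j\one_{3Q})$ on $E_R$. By Lemma
\ref{carleson} and H\"older's inequality,
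\[
\avg{H_l^Q}_{t_l,Q}\lesssim\prod_{j\in I_l}\avg{\M_{p_j}(F_j\one_{3Q})}_{u_j,Q}.
\]
We apply H\"older's inequality once more. If $\rho_i\geq1$, the factor
$h_Q^{\kappa_i}$ equals $1$ on $Q$. If $\rho_i<1$, then \eqref{ucond} leaves a
finite exponent for this factor, and \eqref{height} applies. In both cases
\begin{equation}\label{key}
\int_Qh_Q^{\kappa_i}\prod_{l\neq i}H_l^Q\lesssim
|Q|\prod_{j\notin I_i}\avg{\M_{p_j}(F_j\one_{3Q})}_{u_j,Q}.
\end{equation}

Assume the conditions of part 1. In case (a), choose $u_j<q_j$ with
$\sum_{j\notin I_i}1/u_j<1$. Since $\M_{p_j}\leq\M_{q_j}$ and $\M_{q_j}$ has
weak type $(q_j,q_j)$, Kolmogorov's inequality gives
\begin{equation}\label{local}
\avg{\M_{p_j}(F_j\one_{3Q})}_{u_j,Q}\lesssim\avg{F_j}_{q_j,3Q},
\qquad j\notin I_i.
\end{equation}
In case (b), choose $u_j=q_j$. Then \eqref{ucond} holds, and \eqref{local}
follows from the maximal theorem because $q_j>p_j$. In either case
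$\lambda_i(Q)\leq\prod_{j\in I_i}\avg{F_j}_{q_j,3Q}$. So \eqref{expand} and
\eqref{key} yield
\[
\int\prod_{i=1}^s\A_i^{Q_0}\lesssim\sum_{Q\in\mathcal S}|3Q|
\prod_{j=1}^m\avg{F_j}_{q_j,3Q}\leq\Sp_{\vec q}(F_1,\dots,F_m).
\]
Let $Q_0$ increase to $\R^d$. Then $\A_i^{Q_0}$ increases to
$\M_{\vec p_i,\rho_i}(\bff^{(i)})$, and \eqref{maineq} follows.

Under the assumptions of part 2 we have $s\geq2$, and for $l\neq i$
\[
\frac1{\rho_i}<\sum_{j\in I_i}\frac1{p_j}\leq\gamma_l(\vec p)\leq1 .
\]
Thus $u_j=p_j$ satisfies \eqref{ucond} for every $i$. In place of \eqref{local}
we use Wiener's inequality
$\avg{\M_1(G\one_{3Q})}_{1,Q}\lesssim\|G\|_{L\log L,3Q}$ with $G=F_j^{p_j}$. The
same argument proves \eqref{logeq} for $\alpha=1$, and hence for all
$\alpha\geq1$.

\subsection{Necessity}
Assume \eqref{maineq}. Write $B_t=[-t,t)^d$ and $U=B_3\setminus B_2$, and let
$\delta>0$ be small. A scalar function is regarded as a vector whose first
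component is the only nonzero one. Suppose that all $F_j$ vanish off $B_3$, that
one of them vanishes off $B_1$, and that another vanishes off $U$. Then only
cubes of side at least $1$ contribute to $\M_{\vec q}(F_1,\dots,F_m)$, so
\eqref{tail} gives
\begin{equation}\label{sep}
\Sp_{\vec q}(F_1,\dots,F_m)\lesssim\prod_{j=1}^m\|F_j\|_{q_j}.
\end{equation}

\smallskip\noindent\emph{Step 1: $p_j\leq q_j$.}
Take $\bff^j=\one_{B_\delta}$ and all other functions equal to $\one_U$.
Averaging over $B_3$ shows that $\PP\gtrsim\delta^{d/p_j}$. By \eqref{sep},
$\delta^{d/p_j}\lesssim\delta^{d/q_j}$, and we let $\delta\to0$.

\smallskip\noindent\emph{Step 2: $p_j<r_j$.}
Suppose that $r_{j_0}\leq p_{j_0}$ with $j_0\in I_i$; in particular
$r_{j_0}<\infty$. In the notation of \eqref{grid}, take
\[
f^{j_0}_k=\one_{J_k},\qquad
f^j_k=\sum_nw_{kn}^{1/r_j}\one_{J_n}\quad(j\in I_i\setminus\{j_0\}),\qquad
\bff^j=\one_J\quad(j\notin I_i).
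\]
By \eqref{grid} and $w_{kn}\leq1$, we have
$\prod_{j\in I_i}\avg{f^j_k}_{p_j,R_{kn}}\geq w_{kn}^{1/\rho_i}$. Hence
$\PP\gtrsim(\log N)^{1/\rho_i}$. But \eqref{tail} bounds the sparse form by
$C\prod_j\|F_j\|_\infty\lesssim(\log N)^{1/\rho_i-1/r_{j_0}}$. This is a
contradiction for large $N$.

\smallskip\noindent\emph{Step 3: $\gamma_i(\vec q)\leq1$.}
We may assume $s\geq2$. Take $\bff^j=\one_U$ for $j\in I_i$ and
$\bff^j=\one_{B_\delta}$ for $j\notin I_i$. The integrand of \eqref{form} is
$\gtrsim1$ on $B_\delta$. By \eqref{sep},
$\delta^d\lesssim\delta^{d\gamma_i(\vec q)}$, which gives the claim.

\smallskip\noindent\emph{Step 4: if $\gamma_i(\vec q)=1$, then $p_j<q_j$ for
$j\notin I_i$.}
Suppose that $p_{j_0}=q_{j_0}$ with $j_0\notin I_i$. Take $\bff^j=\one_U$ for
$j\in I_i$, and
\[
\bff^{j_0}=\delta^{-d/q_{j_0}}\one_{B_\delta},\qquad
\bff^j=|x|^{-d/q_j}\one_{B_1\setminus B_\delta}\quad(j\notin I_i\cup\{j_0\}).
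\]
If $2\delta<|x|<\frac12$ and $j\notin I_i$, then
$\avg{F_j}_{p_j,B_{2|x|}}\gtrsim|x|^{-d/q_j}$. The integrand of \eqref{form} is
therefore $\gtrsim|x|^{-d}$ for such $x$, and $\PP\gtrsim\log(1/\delta)$. This
is incompatible with \eqref{sep}, whose right side is
$\lesssim(\log(1/\delta))^{1-1/q_{j_0}}$.

\smallskip\noindent\emph{Step 5: if $\gamma_i(\vec q)=1$, then $\rho_i\geq1$.}
Let $\delta=2^{-N}$. Take $f^j_k=\one_{B_{2^{1-k}}\setminus B_{2^{-k}}}$ for
$j\in I_i$ and $1\leq k\leq N$, and $\bff^j=\one_{B_\delta}$ for $j\notin I_i$.
On $B_\delta$, each of the $N$ maximal functions of the block $I_i$ is
$\gtrsim1$, so $\PP\gtrsim N^{1/\rho_i}\delta^d$. Since $F_j\leq\one_{B_1}$ for
$j\in I_i$ and $\gamma_i(\vec q)=1$, we have
$\M_{\vec q}(F_1,\dots,F_m)\leq\M_1\one_{B_\delta}$. By \eqref{tail} the sparse
form is $\lesssim N\delta^d$, which forces $\rho_i\geq1$. Part 1 is proved.

\smallskip\noindent\emph{Step 6: the power of the logarithm.}
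Assume \eqref{logeq} instead of \eqref{maineq}. Choose $i$ with
$\gamma_i(\vec p)=1$ and take the functions of Step 3. For $\delta<|x|<1$ the
integrand of \eqref{form} is $\gtrsim(\delta/|x|)^d$, so
$\PP\gtrsim\delta^d\log(1/\delta)$.

A cube $R$ contributing to the right side of \eqref{logeq} meets $B_1$ and $U$.
Hence $\ell(R)\gtrsim1+|x|$ for all $x\in R$. Fix $1<\sigma'<\sigma(\vec p)$.
The definition of the Luxemburg norm gives
$\|\one_B\|_{L\log^\alpha L,R}\leq\frac{|B|}{|R|}\log^\alpha(e+\frac{|R|}{|B|})$.
Using $\gamma_i(\vec p)=1$, we obtain
\[
\prod_{j=1}^m\big\|F_j^{p_j}\big\|_{L\log^\alpha L,R}^{1/p_j}\lesssim
\delta^d\log^\alpha(1/\delta)\,|R|^{-\sigma'} .
\]
For a sparse collection of such cubes,
$\sum_R|R|^{1-\sigma'}\lesssim\int(1+|x|)^{-d\sigma'}\dd x<\infty$. Therefore
$\log(1/\delta)\lesssim\log^\alpha(1/\delta)$, and $\alpha\geq1$. \qed

\section{Proof of Theorem \ref{ext}}\label{S3}

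Sparse bounds are often proved by iterating an estimate for one stopping step,
as in \cite{CCDO}. We show that, conversely, every multilinear sparse bound
implies such an estimate. It concerns a fixed multilinear form and fixed norms,
so it is compatible with changes of basis and with interpolation.

\subsection{Localization}
Let $\sigma=\sigma(\vec p)\geq1$ and $\|\Lambda\|_{\vec p,\vec X}<\infty$. Write
$\vec f=(f^1,\dots,f^m)$. Then
\begin{equation}\label{leb}
|\Lambda(\vec f)|\lesssim\|\Lambda\|_{\vec p,\vec X}
\prod_{j=1}^m\|f^j\|_{L^{\sigma p_j}(X_j)} .
\end{equation}
For $\sigma=1$ this is the definition. For $\sigma>1$ it follows from
\eqref{SM}, H\"older's inequality and the maximal theorem. In particular, the
forms
\[
\Lambda_Q(\vec f)=\Lambda(f^1\one_{3Q},\dots,f^{m-1}\one_{3Q},f^m\one_Q)
\]
satisfy
\begin{equation}\label{apriori}
|\Lambda_Q(\vec f)|\lesssim\|\Lambda\|_{\vec p,\vec X}\,|Q|
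\prod_j\|f^j\|_{L^\infty(X_j)}.
\end{equation}

Let $Q$ be dyadic and let $\Omega\subset\R^d$ be open with $|\Omega|\leq|Q|/2$.
The maximal dyadic cubes $L$ with $9L\subset\Omega$ partition $\Omega$. Those
which meet $Q$ are contained in $Q$, and we denote their collection by
$\mathcal L=\mathcal L(Q,\Omega)$. We need two properties of these cubes.
\begin{itemize}
\item[(W1)] $\mathcal L$ splits into $O_d(1)$ classes, in each of which the
cubes $3L$ are pairwise disjoint.
\item[(W2)] If a cube $R$ meets $L\in\mathcal L$ and $R\not\subset3L$, then
$21R\not\subset\Omega$.
\end{itemize}
Write $\widehat L$ for the dyadic parent of $L$. If $3L$ meets $3L'$ and
$\ell(L')\leq\ell(L)/4$, then $9\widehat{L'}\subset9L\subset\Omega$, which
contradicts the maximality of $L'$. So each $3L$ meets $O_d(1)$ other triples,
and greedy coloring gives (W1). In (W2) we have $\ell(R)\geq\ell(L)$. Hence
$21R\supset19L\supset9\widehat L$, and $9\widehat L\not\subset\Omega$.

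Define
\[
\Lambda_{Q,\Omega}=\Lambda_Q-\sum_{L\in\mathcal L}\Lambda_L,\qquad
[f]_{p,X}=\sup_{x\notin\Omega}\M_p\big(\|f\|_X\one_{3Q}\big)(x).
\]
The series converges absolutely by \eqref{apriori}. The form
$\Lambda_{Q,\Omega}$ is $m$-linear, is continuous for the $L^\infty$ norms, and
depends only on the restrictions of its arguments to $3Q$. The random cutoffs in
the next proof are a multilinear version of those in \cite{LL}.

\begin{lemma}\label{loc}
With a constant depending only on $d$ and $\vec p$,
\[
|\Lambda_{Q,\Omega}(\vec f)|\lesssim\|\Lambda\|_{\vec p,\vec X}\,|Q|
\prod_{j=1}^m[f^j]_{p_j,X_j}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\Lambda\|_{\vec p,\vec X}=1$, that each $f^j$ vanishes off
$3Q$, and that $[f^j]_{p_j,X_j}\leq1$.

If $\sigma=1$, H\"older's inequality for the sum over $L$ and (W1) give
$|\Lambda_{Q,\Omega}(\vec f)|\lesssim\prod_j\|f^j\|_{L^{p_j}(X_j)}$. This is
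$\lesssim|Q|$, because $3Q\not\subset\Omega$.

Let $\sigma>1$. Call scalar functions $\phi_1,\dots,\phi_m$ \emph{separated} if
$|\phi_j|\leq2$ and every cube $R$ which meets all the sets $\{\phi_j\neq0\}$
satisfies $21R\not\subset\Omega$. For such a cube,
$\avg{\|f^j\|_{X_j}}_{p_j,R}\leq21^d$ for all $j$. Therefore
$\M_{\vec p}(\|\phi_1f^1\|_{X_1},\dots,\|\phi_mf^m\|_{X_m})\lesssim1$
everywhere, and \eqref{tail} gives
\begin{equation}\label{sepbound}
|\Lambda(\phi_1f^1,\dots,\phi_mf^m)|\lesssim|Q|
\qquad\text{if $\phi_1,\dots,\phi_m$ are separated.}
\end{equation}

By \eqref{leb}, we may expand
$\one_Q=\one_{Q\setminus\Omega}+\sum_{L\in\mathcal L}\one_L$ in the last
argument of $\Lambda_Q$. Telescoping in the other arguments, we get
\[
\Lambda_{Q,\Omega}(\vec f)=
\Lambda(f^1,\dots,f^{m-1},f^m\one_{Q\setminus\Omega})
+\sum_{L\in\mathcal L}\sum_{i=1}^{m-1}D_{i,L},
\]
where
\[
D_{i,L}=\Lambda\big(f^1\one_{3L},\dots,f^{i-1}\one_{3L},\,
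f^i(1-\one_{3L}),\,f^{i+1},\dots,f^{m-1},\,f^m\one_L\big).
\]
The first term is covered by \eqref{sepbound}. By (W1), it remains to show that
$|\sum_{L\in\mathcal F}D_{i,L}|\lesssim|Q|$ for each $i$ and each finite
$\mathcal F\subset\mathcal L$ whose triples are disjoint.

Let $\epsilon^j_L$, for $1\leq j\leq i$ and $L\in\mathcal F$, be independent
uniform signs. Put $\phi_j=1$ for $i<j<m$, and
\begin{gather*}
\phi_j=\sum_{L\in\mathcal F}\epsilon^j_L\one_{3L}\quad(j<i),\qquad
\phi_i=1-\sum_{L\in\mathcal F}\epsilon^i_L\one_{3L},\\
\phi_m=\sum_{L\in\mathcal F}(1+\epsilon^i_L)
\Big(\prod_{j<i}\epsilon^j_L\Big)\one_L .
\end{gather*}
We have $\EE[\epsilon^j_L\phi_j]=\one_{3L}$ for $j<i$, and
$\EE[(1+\epsilon^i_L)\phi_i]=1-\one_{3L}$. Expanding $\phi_m$ and using
independence in $j$, we find
\[
\EE\,\Lambda(\phi_1f^1,\dots,\phi_mf^m)=\sum_{L\in\mathcal F}D_{i,L}.
\]
For every choice of signs, the functions $\phi_j$ are separated. Indeed, a cube
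$R$ which meets $\{\phi_m\neq0\}$ meets some $L\in\mathcal F$ with
$\epsilon^i_L=1$, and then $\phi_i=0$ on $3L$. If $R$ also meets
$\{\phi_i\neq0\}$, then $R\not\subset3L$ and (W2) applies. Now \eqref{sepbound}
finishes the proof.
\end{proof}

\subsection{Proof of part 1}
Given Lemma \ref{loc}, we follow the scheme of \cite{NPTV,Hyt}, using Auerbach
bases as in \cite{LL}. Let $Q_0$ contain the supports of all the functions, and
let $Q\subset Q_0$ be dyadic. Equip the span of
$f^j_1\one_{3Q},\dots,f^j_{n_j}\one_{3Q}$ with the norm
$\avg{\|\cdot\|_{X_j}}_{p_j,3Q}$. By Auerbach's lemma, it has a basis of unit
vectors $g^j_\mu$ whose coordinate functionals $\psi^j_\mu$ have norm one. Put
$a^j_\mu=(\psi^j_\mu(f^j_\nu\one_{3Q}))_{\nu=1}^{n_j}$. Then
\[
a^j_\mu\in\body{f^j}_{p_j,3Q},\qquad
f^j_\nu\one_{3Q}=\sum_\mu(a^j_\mu)_\nu\,g^j_\mu .
\]
The open set $\Omega=\bigcup_{j,\mu}\{\M_{p_j}(\|g^j_\mu\|_{X_j})>C\}$ has
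measure at most $|Q|/2$ if $C$ is large in terms of $d$ and $n_1,\dots,n_m$.
By construction $[g^j_\mu]_{p_j,X_j}\leq C$, and by multilinearity
\[
(\Lambda_{Q,\Omega})^\tau(\vec f)=\sum_{\mu_1,\dots,\mu_m}
\tau(a^1_{\mu_1},\dots,a^m_{\mu_m})\,
\Lambda_{Q,\Omega}(g^1_{\mu_1},\dots,g^m_{\mu_m}).
\]
With $\mathcal L(Q)=\mathcal L(Q,\Omega)$, Lemma \ref{loc} gives
\[
|(\Lambda_Q)^\tau(\vec f)|\leq C'\|\Lambda\|_{\vec p,\vec X}|Q|
\sup_{a_j\in\body{f^j}_{p_j,3Q}}|\tau(a_1,\dots,a_m)|
+\sum_{L\in\mathcal L(Q)}|(\Lambda_L)^\tau(\vec f)| .
\]
Iterate this along the stopping tree $\mathcal S$ of Subsection \ref{sstree},
starting from $\Lambda^\tau(\vec f)=(\Lambda_{Q_0})^\tau(\vec f)$. By
\eqref{apriori}, the remainder after $n$ steps is $O(2^{-n})$. This proves part
1 with $\mathcal Q=\{3Q:Q\in\mathcal S\}$, a collection which depends on neither
$\Lambda$ nor $\tau$.

\subsection{Proof of part 2}
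Let $K_e=\|\Lambda\|_{\vec p^{\,e},\vec X^e}$ be finite for $e=0,1$, and put
$K=K_0^{1-\theta}K_1^\theta$. We claim that, for all $Q$ and $\Omega$ as above,
\begin{equation}\label{interp}
|\Lambda_{Q,\Omega}(\vec f)|\lesssim K|Q|\prod_j[f^j]_{p_j,X_j}.
\end{equation}
By uniform approximation and homogeneity, we may assume that
$[f^j]_{p_j,X_j}\leq1$ and that $f^j=\sum_lc_{jl}x_{jl}\one_{G_{jl}}$ is a
finite sum, where $c_{jl}>0$, $\|x_{jl}\|_{X_j}=1$, and the sets
$G_{jl}\subset3Q$ are disjoint for each $j$.

By the definition of $X_j$, there are bounded continuous functions $x_{jl}(z)$
on the strip $0\leq\operatorname{Re}z\leq1$, analytic in its interior, such that
$x_{jl}(\theta)=x_{jl}$ and $\|x_{jl}(z)\|_{X_j^e}\leq2$ for
$\operatorname{Re}z=e$. Put
\[
f^j_z=\sum_lc_{jl}^{\,p_j((1-z)/p_j^0+z/p_j^1)}\,x_{jl}(z)\one_{G_{jl}} .
\]
Then $f^j_\theta=f^j$. For $\operatorname{Re}z=e$ we have
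$\|f^j_z\|_{X_j^e}\leq2\|f^j\|_{X_j}^{p_j/p_j^e}$ pointwise, so that
$[f^j_z]_{p_j^e,X_j^e}\leq2$. The function
$z\mapsto\Lambda_{Q,\Omega}(f^1_z,\dots,f^m_z)$ is bounded and continuous on the
strip, and analytic inside. By Lemma \ref{loc}, it is $O(K_e|Q|)$ on the line
$\operatorname{Re}z=e$. The three lines theorem gives \eqref{interp}.

Given $\vec f$, put $F_j=\|f^j\|_{X_j}$ and apply \eqref{interp} with
\[
\Omega=\bigcup_j\big\{\M_{p_j}(F_j\one_{3Q})>C\avg{F_j}_{p_j,3Q}\big\},
\]
where $C$ is so large that $|\Omega|\leq|Q|/2$. We obtain
\[
|\Lambda_Q(\vec f)|\leq C'K|Q|\prod_j\avg{F_j}_{p_j,3Q}
+\sum_{L\in\mathcal L(Q,\Omega)}|\Lambda_L(\vec f)| .
\]
The iteration used in part 1 now gives
$|\Lambda(\vec f)|\lesssim K\,\Sp_{\vec p}(F_1,\dots,F_m)$. \qed

\section{Vector-valued inequalities with matrix weights}\label{S4}

Let $T_1,\dots,T_N$ be $(m-1)$-linear operators from $L^\infty_0(\R^d)^{m-1}$ to
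$L^1_{\mathrm{loc}}(\R^d)$, and let
$\Lambda_k(f^1,\dots,f^m)=\int T_k(f^1,\dots,f^{m-1})f^m$. If $f^j$ takes values
in $\CC^{n_j}$ for $j<m$, we regard $T_k(f^1,\dots,f^{m-1})$ as the function
with values in $\CC^{n_m}:=\CC^{n_1}\otimes\dots\otimes\CC^{n_{m-1}}$ whose
entries are $T_k(f^1_{\nu_1},\dots,f^{m-1}_{\nu_{m-1}})$. In this section
$|\cdot|$ denotes Euclidean norms of complex vectors and operator norms of
matrices.

For $j<m$ let $W_j:\R^d\to\mathrm{GL}(n_j,\CC)$ be measurable, with
$\log|W_j|$ and $\log|W_j^{-1}|$ locally integrable. Put
$W=W_1\otimes\dots\otimes W_{m-1}$. Given $p_j<t_j<\infty$, $1\leq j\leq m$, set
$1/b_j=1/p_j-1/t_j$ and
\[
\beta_{j,Q}(x)=\big\langle|W_j(x)W_j^{-1}(\cdot)|\big\rangle_{b_j,Q},\qquad
[\vec W]=\sup_Q\Big\langle\prod_{j<m}\beta_{j,Q}\Big\rangle_{b_m,Q}.
\]
For scalar weights this is the multilinear characteristic of \cite{CDO2,LMO}.
Muckenhoupt conditions for tensor products of matrix weights are due to
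Kakaroumpas and Nieraeth \cite{KN}, who proved convex body and weighted bounds
for multilinear Calder\'on--Zygmund operators. The next theorem assumes nothing
about the operators except a scalar sparse bound.

\begin{theorem}\label{weights}
Let $1\leq p_j<t_j<\infty$ and $p_j<r_j\leq\infty$ for $1\leq j\leq m$, with
$\sum_j1/t_j=\sum_j1/r_j=1$. Suppose that $\sup_k\|\Lambda_k\|_{\vec p}\leq1$
and $[\vec W]<\infty$. Then, for all $f^j_k\in L^\infty_0(\R^d;\CC^{n_j})$,
\[
\big\|\big(|W\,T_k(f^1_k,\dots,f^{m-1}_k)|\big)_k\big\|_{L^{t_m'}(\ell^{r_m'})}
\lesssim\prod_{j<m}\big\|\big(|W_jf^j_k|\big)_k\big\|_{L^{t_j}(\ell^{r_j})}.
\]
The constant depends only on $d$, the exponents, the $n_j$ and $[\vec W]$.
\end{theorem}

\begin{proof}
Put $W_m=(W^{-1})^{\top}$ and $V_j=(W_j^{-1})^{\top}$, so that $V_m=W$. Write
$\avg{h}_{0,Q}=\exp(\frac1{|Q|}\int_Q\log h)$ for the geometric mean. We first
show that, for $\xi\neq0$,
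\begin{equation}\label{Ainf}
\avg{|V_j\xi|}_{b_j,Q}\leq[\vec W]\,\avg{|V_j\xi|}_{0,Q},\qquad1\leq j\leq m.
\end{equation}
For $j=m$, start from
$|W(x)\xi|\leq|W(y)\xi|\prod_{l<m}|W_l(x)W_l^{-1}(y)|$. Take the geometric mean
in $y$, apply Jensen's inequality to each factor of the product, and take the
$L^{b_m}$ average in $x$.

For $j<m$, start from $|V_j(y)\xi|\leq|W_j(x)W_j^{-1}(y)|\,|V_j(x)\xi|$. Take
the $L^{b_j}$ average in $y$ and the geometric mean in $x$. This gives
\eqref{Ainf} with $\avg{\beta_{j,Q}}_{0,Q}$ in place of $[\vec W]$. For every
$l<m$, Jensen's inequality, symmetry in $x,y$ and $|A||A^{-1}|\geq1$ give
\[
\log\avg{\beta_{l,Q}}_{0,Q}\geq
\frac1{|Q|^2}\int_Q\int_Q\log|W_l(x)W_l^{-1}(y)|\dd y\dd x\geq0 .
\]
Hence
$\avg{\beta_{j,Q}}_{0,Q}\leq\prod_{l<m}\avg{\beta_{l,Q}}_{0,Q}\leq[\vec W]$, and
\eqref{Ainf} follows.

By \eqref{Ainf}, the scalar weights $|V_j\xi|^{b_j}$ belong to $A_\infty$
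uniformly in $\xi$. The reverse H\"older inequality \cite[Section 7.3]{Gra}
provides $\delta>0$ such that
$\avg{|V_j\xi|}_{b_j+\delta,Q}\lesssim\avg{|V_j\xi|}_{b_j,Q}$ for all $j$, $\xi$
and $Q$. Define $u_j<t_j$ by $1/u_j=1/p_j-1/(b_j+\delta)$.

Let $f^m_k\in L^\infty_0(\R^d;\CC^{n_m})$. For $j\leq m$, regard
$f^j=(f^j_k)_k$ as an $n_j$-tuple of $\ell^{r_j}$-valued functions, and put
$G_j=\|(|W_jf^j_k|)_k\|_{\ell^{r_j}}$. Then
$\|\xi\cdot f^j\|_{\ell^{r_j}}\leq|V_j\xi|\,G_j$. By H\"older's inequality,
every $a_j\in\body{f^j}_{p_j,Q}$ satisfies
\begin{equation}\label{bodyest}
|\xi\cdot a_j|\lesssim\avg{G_j}_{u_j,Q}\,\avg{|V_j\xi|}_{b_j,Q},
\qquad\xi\in\CC^{n_j}.
\end{equation}
For $j<m$, choosing $\xi=W_j(x)^\top\zeta$ with $|\zeta|=1$ yields
$|W_j(x)a_j|\lesssim\avg{G_j}_{u_j,Q}\,\beta_{j,Q}(x)$. Let
$\tau(a_1,\dots,a_m)=(a_1\otimes\dots\otimes a_{m-1})\cdot a_m$. By
\eqref{bodyest} with $j=m$,
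\[
|\tau(a_1,\dots,a_m)|\lesssim\avg{G_m}_{u_m,Q}
\Big\langle\prod_{j<m}|W_ja_j|\Big\rangle_{b_m,Q}
\lesssim[\vec W]\prod_{j=1}^m\avg{G_j}_{u_j,Q}.
\]
Apply part 1 of Theorem \ref{ext} to the form in \eqref{CDOext}. Together with
\eqref{SM} and the maximal theorem, it gives
\[
\Big|\sum_k\int T_k(f^1_k,\dots,f^{m-1}_k)\cdot f^m_k\Big|
\lesssim\int\prod_{j=1}^m\M_{u_j}G_j\lesssim\prod_{j=1}^m\|G_j\|_{t_j}.
\]
Finally take $f^m_k=W^\top h_k$, where the $h_k$ are bounded and vanish off a
bounded set on which $|W|$ is bounded. The theorem follows by duality.
\end{proof}

\subsection{An example: matrix weights for the bilinear Hilbert transform}
Let
\[
\mathrm{BHT}(f,g)(x)=\mathrm{p.v.}\int_\R f(x-y)g(x+y)\frac{\mathrm{d}y}{y}.
\]
By \cite[Theorem 2]{CDO2}, its trilinear form has a sparse bound with exponents
$\vec p\in(1,\infty)^3$ whenever $\sum_j1/\min\{p_j,2\}<2$. Theorem
\ref{weights} therefore applies with any such $\vec p$. For instance, take
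$p_j=2$ and $t_j=r_j=3$, so that $b_j=6$. If the matrix weights $W_1,W_2$
satisfy
\[
\sup_I\frac1{|I|^3}\int_I\int_I\int_I
|W_1(x)W_1^{-1}(y)|^6\,|W_2(x)W_2^{-1}(z)|^6\dd y\dd z\dd x<\infty,
\]
where $I$ runs over all intervals, then
\[
\big\|\big(|(W_1\otimes W_2)\,\mathrm{BHT}(f_k,g_k)|\big)_k
\big\|_{L^{3/2}(\ell^{3/2})}\lesssim
\big\|(|W_1f_k|)_k\big\|_{L^3(\ell^3)}\,
\big\|(|W_2g_k|)_k\big\|_{L^3(\ell^3)} .
\]
Under the same condition on the weights, the sequence spaces
$\ell^3,\ell^3,\ell^{3/2}$ may be replaced by
$\ell^{r_1},\ell^{r_2},\ell^{r_3'}$ for any $r_1,r_2,r_3>2$ with
$\sum_j1/r_j=1$.

\end{document}
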